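# The homology of the half cube complexes via the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $3\le k\le n$, let $C_{n,k}$ be the complex obtained from the $n$-dimensional half cube by removing its open half cube shaped faces of dimension at least $k$. Green proved that the reduced homology of $C_{n,k}$ is free and concentrated in degree $k-1$, and that its rank is the $(k-2)$-nd Betti number of the complement of the real $k$-equal arrangement. We give a short proof, based on the observation that the removed cells form a truncation of the cellular chain complex of the ordinary cube. The equality of Betti numbers comes from an isomorphism of integral representations of the symmetric group.

## 1. Introduction

Call a vertex of the cube $Q=[-1,1]^n$ *even* or *odd* according to the parity of its number of negative coordinates. The *half cube* $P$ is the convex hull of the even vertices. Each face of $Q$ of dimension at least $3$ meets $P$ in a half cube of the same dimension. For $3\le k\le n$, removing the relative interiors of those of dimension at least $k$ leaves a CW complex $C_{n,k}$.

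The main theorem of Green's paper [5, Theorems 3.3.2 and 4.1.2, Corollary 4.1.6] makes two assertions.

(i) The reduced integral homology of $C_{n,k}$ vanishes outside degree $k-1$, where it is free of rank
$$B(n,k)=\sum_{i=k}^n(-1)^{i-k}\,2^{n-i}\binom ni .$$

(ii) The number $B(n,k)$ is the entry $T(n,n-k)$ of the Pascal-like triangle A119258. It is also the $(k-2)$-nd Betti number of the space $M_{n,k}$ of points of $\mathbb R^n$ having no $k$ equal coordinates.

In this paper we prove both from basic convexity and homology theory. The removed faces of $P$ span the same affine subspaces as the corresponding faces of $Q$, so they have the same incidence numbers (Theorem 3.2.1). Assertion (i) then follows from the contractibility of $P$ and $Q$ (Theorem 3.2.2). For (ii), we check a recurrence (Proposition 4.1.1) and cover an open subset of $\mathbb R^n$ by two star-shaped sets that meet in $M_{n,k}$ (Theorem 4.2.3). No result of [5] is assumed, and neither is any formula for the homology of $M_{n,k}$.

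The proof of (i) in [5] classifies the cliques of the half cube graph and the faces of $P$, works out how the faces intersect, and applies discrete Morse theory. The rank is then found as an alternating sum over the removed cells, as it is here. Green and Harper [7] point out that a theorem of Casselman shortens the classification of faces, and they obtain a homology basis from a complete Morse matching with eleven rules. Our argument needs no matching, and the only faces it has to understand are the removed ones.

Comparisons with the cube have been used for a different family, the Vietoris–Rips complexes of the vertex set of $Q$. Saleh, Titz Mite and Witzel [9] retract part of one such complex onto the $2$-skeleton of $Q$. Galetto, Montaño and Wellner [4] find the chain complex of $Q$ in a spectral sequence for these complexes. We are not aware of an earlier appearance of Theorem 3.2.1.

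For (ii), Green quotes the formula of Björner and Welker [2]. The link between $M_{n,k}$ and the skeleta of the cube is due to Baryshnikov, Klivans and Kosar [1]. We use their idea of comparing the $k$-equal arrangement with a coordinate arrangement and discarding the discrepancy by a dimension count. One Mayer–Vietoris sequence replaces their simplicial resolution and Alexander duality. For $n<2k$, a homotopy version of this comparison is contained in work of Tril [10].

## 2. The geometry of the half cube

In §2 we find the faces of $P$ by maximizing linear forms. The fact needed later is Lemma 2.2.2.

### 2.1. Polytopes

We use the following standard facts about a convex polytope $X\subset\mathbb R^n$; see [11, Lecture 2]. The nonempty faces of $X$ are the sets
$$X_a=\{x\in X: a\cdot x\ge a\cdot y\text{ for all }y\in X\},\qquad a\in\mathbb R^n .$$
A face $F$ is the convex hull of the vertices that it contains, and $F=X\cap\operatorname{aff}F$, where $\operatorname{aff}$ denotes the affine hull. The faces of $F$ are the faces of $X$ contained in $F$.

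For the cube, $\dim Q_a$ is the number of zero coordinates of $a$, and the number of $i$-faces is
$$f(n,i)=2^{n-i}\binom ni .$$

### 2.2. Faces of the half cube

For a face $F$ of $Q$, write $F^+=P\cap F$. This is a face of $P$, namely the convex hull of the even vertices of $F$. The faces $F^+$ with $\dim F\ge3$ are the *half cube shaped* faces, denoted by $\Pi(L(\mathbf v,S))$ in [5].

**Lemma 2.2.1.** *If $Q_a$ contains an even vertex, and in particular if $\dim Q_a\ge1$, then $P_a=(Q_a)^+$. Otherwise $Q_a$ is an odd vertex $v$, and $P_a$ is a simplex spanned by neighbours of $v$ in $Q$.*

*Proof.* In the first case $a\cdot x$ has the same maximum on $P$ as on $Q$, so $P_a=P\cap Q_a$.

In the second case every $a_i$ is nonzero. Changing the signs of $v$ on a set $I$ of coordinates lowers $a\cdot v$ by $2\sum_{i\in I}|a_i|$, and gives an even vertex exactly when $|I|$ is odd. The best choices are therefore the sets $I=\{i\}$ with $|a_i|$ minimal. The resulting neighbours of $v$ are affinely independent. ∎

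**Lemma 2.2.2.** *Let $F$ be a face of $Q$ with $\dim F\ge3$.*

(i) *We have $\operatorname{aff}F^+=\operatorname{aff}F$. In particular, $\dim F^+=\dim F$ and $F=Q\cap\operatorname{aff}F^+$.*

(ii) *The faces of $P$ containing $F^+$ are the $G^+$, where $G$ is a face of $Q$ containing $F$.*

*Proof.* Let $v$ be an odd vertex of $F$, and let $v+d_1$, $v+d_2$, $v+d_3$ be three of its neighbours in $F$. The identity
$$v=\tfrac12(v+d_1)+\tfrac12(v+d_2)+\tfrac12(v+d_3)-\tfrac12(v+d_1+d_2+d_3)$$
expresses $v$ as an affine combination of even vertices of $F$. This proves (i).

Suppose that $P_a\supseteq F^+$. Then $a\cdot x$ is constant on $F^+$, and hence on $F$ by (i), so $a$ has a zero coordinate. Lemma 2.2.1 gives $P_a=G^+$ with $G=Q_a$, and
$$F=Q\cap\operatorname{aff}F^+\subseteq Q\cap\operatorname{aff}G=G .$$
The converse in (ii) is clear. ∎

## 3. The topology of the half cube

In §3 we define $C_{n,k}$ and prove assertion (i) of the introduction. Homology is taken over $\mathbb Z$, and $3\le k\le n$ throughout.

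### 3.1. The complexes $C_{n,k}$

The relative interiors of the nonempty faces of a convex polytope form a regular CW complex. We regard $P$ and $Q$ as complexes in this way, and write $Q^{(k-1)}$ for the $(k-1)$-skeleton of $Q$.

**Definition 3.1.1** ([5, §3.1]). The space $C_{n,k}$ is obtained from $P$ by removing the relative interiors of the faces $F^+$ with $\dim F\ge k$.

By Lemma 2.2.2 (ii), a face containing a removed face is also removed. Thus $C_{n,k}$ is a subcomplex of $P$.

### 3.2. Cellular homology

Recall the cellular chain complex $A_*(X)$ of a convex polytope $X$. Orient the affine hull of each face. Then $A_i(X)$ is the free abelian group on the $i$-faces, and
$$\partial G=\sum_F\pm F,$$
where $F$ runs over the facets of $G$. The sign is $+$ exactly when an outward vector, followed by a positive basis for $F$, is a positive basis for $G$. It therefore depends only on the two oriented affine hulls and on the side of $\operatorname{aff}F$ on which $G$ lies.

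For a subcomplex $Y$, the quotient $A_*(X,Y)=A_*(X)/A_*(Y)$ computes $H_*(X,Y)$. Since $X$ is contractible, we also have
$$H_i(X,Y)\cong\widetilde H_{i-1}(Y).\tag{1}$$

**Theorem 3.2.1.** *The map $F\mapsto F^+$ induces an isomorphism of chain complexes*
$$A_*(Q,Q^{(k-1)})\cong A_*(P,C_{n,k}).$$
*Consequently, $\widetilde H_*(C_{n,k})\cong\widetilde H_*(Q^{(k-1)})$.*

*Proof.* By Lemma 2.2.2 (i), the map is a dimension preserving bijection between the two bases, and we may give $F^+$ the orientation of $F$.

Let $F$ and $G$ be faces of $Q$ of dimension at least $k$. By Lemma 2.2.2, $F^+$ is a facet of $G^+$ if and only if $F$ is a facet of $G$. In that case the two pairs have the same oriented affine hulls. Moreover, $G^+$ lies on the same side of $\operatorname{aff}F$ as $G$, because $G^+\subseteq G$. The boundary maps therefore agree. The last assertion follows from (1). ∎

**Theorem 3.2.2.** *The reduced homology of $C_{n,k}$ vanishes outside degree $k-1$, and $H_{k-1}(C_{n,k})$ is free of rank $B(n,k)$.*

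*Proof.* Write $A_i=A_i(Q)$. By Theorem 3.2.1 and (1), the group $\widetilde H_{i-1}(C_{n,k})$ is the $i$-th homology of
$$0\longrightarrow A_n\longrightarrow A_{n-1}\longrightarrow\cdots\longrightarrow A_k\longrightarrow0 .$$
Since $Q$ is contractible, $A_*$ is exact in positive degrees. So the only homology of this truncation is
$$A_k/\partial A_{k+1}\cong\partial A_k ,$$
in degree $k$. This is a subgroup of $A_{k-1}$, so it is free. By exactness, its rank is $\sum_{i=k}^n(-1)^{i-k}f(n,i)=B(n,k)$. ∎

The next corollary answers [5, Question 4.3.6] by the method suggested there.

**Corollary 3.2.3.** *The complex $C_{n,k}$ is homotopy equivalent to a wedge of $B(n,k)$ spheres of dimension $k-1$.*

*Proof.* The complex contains the $2$-skeleton of $P$, so it is simply connected. By Theorem 3.2.2 and the Hurewicz theorem, a basis of $H_{k-1}(C_{n,k})$ is represented by maps from $S^{k-1}$. Their wedge induces an isomorphism on homology between simply connected CW complexes. It is therefore a homotopy equivalence [8, Corollary 4.33]. ∎

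## 4. Nonvanishing homology

In §4 we prove assertion (ii) of the introduction, and then observe that our isomorphisms respect the natural group actions.

### 4.1. Betti numbers

The triangle $T(n,j)$, for $0\le j\le n$, is defined by $T(n,0)=T(n,n)=1$ and
$$T(n,j)=2T(n-1,j-1)+T(n-1,j)\qquad(0<j<n).$$
In this subsection we use the defining formula for $B(n,k)$ whenever $0\le k\le n$, and set $B(n,n+1)=0$. The identities below are known [2, 5, 7].

**Proposition 4.1.1.** *We have $B(n,k)=T(n,n-k)$. For $k\ge1$,*
$$B(n,k)=\sum_{i=k}^n\binom ni\binom{i-1}{k-1}=\sum_{i=k}^n2^{i-k}\binom{i-1}{k-1},$$
*and*
$$\sum_{n\ge k}B(n,k)x^n=\frac{x^k}{(1-2x)^k(1-x)} .$$

*Proof.* We have $B(n,n)=1$ and $B(n,0)=(2-1)^n=1$. Taking alternating sums in $f(n,i)=2f(n-1,i)+f(n-1,i-1)$ gives
$$B(n,k)=2B(n-1,k)+B(n-1,k-1)\qquad(0<k<n).$$
These are the conditions that define $T(n,n-k)$.

Next, $B(n,k)+B(n,k+1)=f(n,k)$, and in particular $B(n,1)=2^n-1$. Hence
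$$\sum_{k=1}^nB(n,k)t^{k-1}=\frac{(2+t)^n-1}{1+t}=\sum_{i=1}^n\binom ni(1+t)^{i-1}=\sum_{i=1}^n(2+t)^{i-1}.$$
Comparing coefficients gives the two sums. The second sum gives the generating function, since $\sum_{i\ge k}2^{i-k}\binom{i-1}{k-1}x^i=x^k/(1-2x)^k$. ∎

### 4.2. The $k$-equal arrangement

Assume again that $3\le k\le n$. Call a real number $t$ a *heavy value* of $x\in\mathbb R^n$ if at least $k$ coordinates of $x$ equal $t$. Thus $M_{n,k}$ consists of the points with no heavy value. Let $U$ be the open set of points for which $0$ is not a heavy value.

We need two standard lemmas, whose proofs we include. The first is a special case of the real form of [3, Theorem 4.7.5].

**Lemma 4.2.1.** *The skeleton $Q^{(k-1)}$ is a deformation retract of $U$.*

*Proof.* Let $m(x)$ be the $k$-th smallest of $|x_1|,\dots,|x_n|$. This function is continuous, and it is positive on $U$. Define
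$$r(x)_i=\frac{x_i}{\max(|x_i|,m(x))}.$$
At most $k-1$ coordinates of $r(x)$ differ from $\pm1$, so $r$ maps $U$ to $Q^{(k-1)}$. On $Q^{(k-1)}$ we have $m=1$, so $r$ is the identity there. The signs of the coordinates are constant along the segment from $x$ to $r(x)$, so this segment lies in $U$. ∎

**Lemma 4.2.2.** *Let $\Omega\subseteq\mathbb R^n$ be open, and let $L$ be a finite union of linear subspaces of codimension $c$. Then $H_i(\Omega\setminus L)\to H_i(\Omega)$ is an isomorphism for $i\le c-2$.*

*Proof.* The homology of an open subset of $\mathbb R^n$ can be computed with chains of affine simplices. If such a chain has dimension less than $c$, then the translations that make it meet $L$ form a set of dimension less than $n$. So it has arbitrarily small translates missing $L$. Also, a cycle in an open set is homologous there to all its sufficiently small translates.

Translating an $i$-cycle of $\Omega$ proves surjectivity. Translating an $(i+1)$-chain of $\Omega$ whose boundary lies in $\Omega\setminus L$ proves injectivity. ∎

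**Theorem 4.2.3.** *We have*
$$H_{k-2}(M_{n,k})\cong H_{k-1}(Q^{(k-1)})\cong H_{k-1}(C_{n,k}).$$
*In particular, the $(k-2)$-nd Betti number of $M_{n,k}$ is $B(n,k)=T(n,n-k)$.*

*Proof.* Let $M_+$ be the set of points all of whose heavy values are positive, and let $M_-=-M_+$. The set $M_+$ is open, being the complement of the finitely many closed sets $\{x_{i_1}=\cdots=x_{i_k}\le0\}$. Clearly $M_+\cap M_-=M_{n,k}$.

Put $\mathbf 1=(1,\dots,1)\in M_+$. For $0\le s<1$, the heavy values of $(1-s)x+s\mathbf 1$ are the numbers $(1-s)t+s$, where $t$ is a heavy value of $x$. Hence $M_+$ is star-shaped about $\mathbf 1$, and both $M_+$ and $M_-$ are contractible. Writing $N=M_+\cup M_-$, the Mayer–Vietoris sequence gives
$$H_{k-2}(M_{n,k})\cong H_{k-1}(N).$$

Let $L$ be the set of points whose coordinates are constant on each of two disjoint $k$-element sets of indices. This is a finite, possibly empty, union of subspaces of codimension $2k-2$. A point outside $L$ has at most one heavy value, so $N\setminus L=U\setminus L$. Since $k\ge3$, we have $k-1\le(2k-2)-2$. Two applications of Lemma 4.2.2 now give
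$$H_{k-1}(N)\cong H_{k-1}(U\setminus L)\cong H_{k-1}(U).$$
The last group is isomorphic to $H_{k-1}(Q^{(k-1)})$ by Lemma 4.2.1. The remaining statements follow from Theorems 3.2.1 and 3.2.2 and Proposition 4.1.1. ∎

### 4.3. Homology representations

The group $W(B_n)$ of signed permutations acts on $Q$. Its subgroup $W(D_n)$, consisting of the elements with an even number of sign changes, preserves $P$ and contains the symmetric group $S_n$.

**Theorem 4.3.1.**

(i) *The group $W(D_n)$ acts on $C_{n,k}$, and the module $H_{k-1}(C_{n,k})$ is isomorphic to the restriction of the $W(B_n)$-module $H_{k-1}(Q^{(k-1)})$.*

(ii) *The groups $H_{k-1}(C_{n,k})$ and $H_{k-2}(M_{n,k})$ are isomorphic as $\mathbb ZS_n$-modules.*

*Proof.* For $g\in W(D_n)$ we have $g(F^+)=(gF)^+$, so $g$ preserves $C_{n,k}$. The isomorphism of Theorem 3.2.1 commutes with $g$, because $F$ and $F^+$ have the same oriented affine hull. Since (1) is natural, this proves (i).

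The sets $M_+$, $M_-$, $U$, $L$ and $Q^{(k-1)}$ are each stable under $S_n$. The isomorphisms relating them in the proof of Theorem 4.2.3 are a Mayer–Vietoris connecting map and maps induced by inclusions. They are therefore equivariant, and (ii) follows. ∎

Over $\mathbb C$, part (ii) was proved in [6, Theorem 4.7] by comparing characters.

### 4.4. Concluding remarks

Problem 4.3.1 of [5] asks for a reason behind the equality of Betti numbers. Theorem 3.2.1, together with the connection found in [1], supplies one: both numbers are the top Betti number of the $(k-1)$-skeleton of the cube.

We finish by recovering the description of $C_{n,4}$ given in [5]. The *half cube graph* joins two even vertices when they differ in exactly two coordinates. Fix one member $v$ of a clique, and record each other member by the pair of coordinates in which it differs from $v$. Any two of these pairs meet, so either they all share an element or they form a triangle. In the first case the clique consists of neighbours of one odd vertex. In the second it is the vertex set of $F^+$ for a $3$-face $F$ of $Q$.

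By Lemma 2.2.1 and its proof, these cliques are exactly the vertex sets of the faces of $C_{n,4}$. So $C_{n,4}$ is the clique complex of the half cube graph, and Corollary 3.2.3 shows that this clique complex is homotopy equivalent to a wedge of $B(n,4)$ three-dimensional spheres.
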